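\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\co}{\operatorname{co}}
\newcommand{\cco}{\overline{\operatorname{co}}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[A characterization of the strong Bishop-Phelps property]{A characterization of the strong Bishop-Phelps property and a $\sigma$-porous Bourgain-Stegall theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the bounded symmetric sets on which Bachir's $\sigma$-porous Bishop-Phelps theorem holds for all bounded mappings. The uniform separation property is replaced by a necessary and sufficient condition, satisfied by every set with the Radon-Nikod\'ym property. Hence the exceptional sets in Bourgain's theorem and in Stegall's variational principle are $\sigma$-porous. The accompanying Bishop-Phelps-Bollob\'as theorem is obtained with its optimal constant. Spaces with the Radon-Nikod\'ym property, their projective tensor products, and spaces with property quasi-$\alpha$ all have property $(\sigma A)$. On the other hand, an explicit renorming of $c_0$ has property $(A)$ of Lindenstrauss and fails $(\sigma A)$. We end with applications to multilinear and Lipschitz mappings.
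\end{abstract}

\maketitle

\noindent{\bf 2020 Mathematics Subject Classification:} Primary 46B20, 46B22; Secondary 46B04, 28A05.

\section{Introduction}

All Banach spaces in this paper are real and nonzero. We write $B_X$, $S_X$ and $X^*$ for the closed unit ball, the unit sphere and the dual of $X$, and $B(x,r)$ for an open ball. The convex hull of a set $C$ is $\co(C)$ and its closure is $\cco(C)$. The space of bounded linear operators from $X$ to $Y$ is $\mathcal L(X,Y)$, its norm attaining elements form the set $NA(X,Y)$, and $x^*\otimes y$ is the operator $x\mapsto x^*(x)y$. Following Lindenstrauss \cite{Li}, $X$ has property $(A)$ when $NA(X,Y)$ is dense for every $Y$. Bourgain \cite{Bo} proved that $NA(X,Y)$ is even residual when $X$ has the Radon-Nikod\'ym property ($RNP$), and Stegall \cite{St} gave a non-linear version of this result. See \cite{JMR} for more on residuality.

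Bachir \cite{Ba1,Ba3} obtained $\sigma$-porous exceptional sets under a uniform hypothesis. A bounded set $C\subset X$ with a pseudometric $\gamma$ has the \emph{uniform separation property} ($USP$) if for each $\eps>0$ there is $\omega_C(\eps)>0$ with
\[
\dist\big(x,\co\{y\in C:\gamma(x,y)\ge\eps\}\big)\ge\omega_C(\eps)\qquad\text{for all }x\in C.
\]
His main result \cite[Theorem 3.3]{Ba3} concerns complete symmetric sets with the $USP$ on which the elements of $X^*$ are continuous. For a bounded continuous mapping $S$ on such a set, $S+T$ attains its sup-norm strongly, up to sign, for all $T$ outside a $\sigma$-porous subset of the space of perturbations. Moreover, a Bishop-Phelps-Bollob\'as theorem holds with the constant $\frac\eps8\omega_C(\frac\eps4)$. This result does not contain Bourgain's, since it does not apply to the norm of every reflexive space (Example \ref{ex}). The following condition covers both.

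\begin{definition}\label{dssp}
$(i)$ A nonempty bounded set $C\subset X$ with a pseudometric $\gamma$ has the \emph{sequential separation property} ($SSP$) if, for every $\eps>0$ and every sequence $(E_n)$ of nonempty subsets of $C$,
\[
\sum_{n=1}^\infty\ \sup_{x\in E_n}\dist\big(x,\co\{y\in E_{n+1}:\gamma(x,y)\ge\eps\}\big)=+\infty .
\]
The distance to the empty set is $+\infty$.

$(ii)$ The space $X$ has property $n.s.s.$ (norming sequential separation) if $B_X=\cco(C)$ for a closed symmetric set $C\subset S_X$ which has the $SSP$ for the pseudometric $d^s(x,y):=\min(\|x-y\|,\|x+y\|)$.
\end{definition}

The $USP$ bounds every term of this series from below, whereas the $SSP$ only asks that the series diverge.

\begin{definition}[\cite{Ba3}]
$(i)$ The space $X$ has property $n.u.s.$ if $B_X=\cco(C)$ for a symmetric set $C\subset S_X$ which has the $USP$ for the norm.

$(ii)$ The space $X$ has property $(\sigma A)$ if $\Z\setminus NA(X,Y)$ is $\sigma$-porous in $\Z$ whenever $Y$ is a Banach space and $\Z$ is a closed subspace of $\mathcal L(X,Y)$ containing the rank-one operators.
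\end{definition}

Our main result, Theorem \ref{main}, states that the $SSP$ is necessary and sufficient for the $\sigma$-porosity conclusion to hold for all bounded $S$. It also gives the best Bishop-Phelps-Bollob\'as constant at each point. Since sets with the $RNP$ have the $SSP$, the exceptional sets of Bourgain and Stegall are $\sigma$-porous (Corollary \ref{stegall}). In \cite[Section 4]{Ba3}, property $(\sigma A)$ is derived from $n.u.s.$, while the $RNP$ and property quasi-$\alpha$ appear only as sufficient conditions for $(A)$. We prove
\[
\begin{array}{c}
(RNP\ \text{ or }\ n.u.s.)\Longrightarrow n.s.s.\Longrightarrow(\sigma A),\\[1mm]
\text{quasi-}\alpha\Longrightarrow(\sigma A),\qquad (A)\not\Longrightarrow(\sigma A).
\end{array}
\]

Apart from \cite{Ba1,Ba3}, the closest earlier results that we know are the following. Deville and Revalski \cite{DR} proved $\sigma$-porosity in the smooth variational principle. Lassonde and Revalski \cite{LR} gave a common proof of the smooth principle and of Stegall's, in terms of Baire category. The differentiability theorems of Preiss and Zaj\'\i\v cek \cite{PZ,Za1} give $\sigma$-porosity for functionals when $X^*$ is an Asplund space. They do not reach $X=\ell_1$, nor the operators on $\ell_2$. Finally, a failure of the $SSP$ amounts to a separated approximate bush with summable errors, a classical object in the study of dentability (see \cite{KR,DGKR}). Our new step is to extract such a bush from any non-$\sigma$-porous set of bad perturbations.

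Section \ref{S2} fixes the terminology. Section \ref{S3} contains the main theorem and its consequences for sets with the $RNP$. Section \ref{S4} treats properties $n.s.s.$ and $(\sigma A)$ and gives the counterexample. Multilinear and Lipschitz mappings are considered in Section \ref{S5}.

\section{Notions and definitions}\label{S2}

Let $(K,\gamma)$ be a nonempty pseudometric space and let $f:K\to\R\cup\{-\infty\}$ have finite supremum. The \emph{slices} of $f$ are the sets
\[
\Sigma(f,\delta):=\{p\in K:f(p)>\sup\nolimits_Kf-\delta\},\qquad\delta>0.
\]

\begin{definition}
The function $f$ is \emph{well posed} if the $\gamma$-diameter of $\Sigma(f,\delta)$ tends to $0$ with $\delta$. It is \emph{$\gamma$-strongly maximized} at $\bar p$ if $\gamma(p_n,\bar p)\to0$ whenever $f(p_n)\to\sup_Kf$.
\end{definition}

When $\gamma$ is complete, $f$ is well posed if and only if it is $\gamma$-strongly maximized at some point.

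We shall use the $SSP$ for general spaces of perturbations. A Banach space $\Z$ \emph{acts} on $K$ if a bounded linear map from $\Z$ to $\ell_\infty(K)$ is given. We then write $z(p)$ for the value at $p$ of the image of $z$, and we put $\|p-q\|_*:=\sup_{z\in B_\Z}|z(p)-z(q)|$.

\begin{definition}
Let $\Z$ act on $(K,\gamma)$. For $\eps>0$ and nonempty $E,F\subset K$, put
\[
s_\eps(E,F):=\sup_{p\in E}\ \sup_{u\in B_\Z}\ \inf\{u(p)-u(q):q\in F,\ \gamma(p,q)\ge\eps\}\in[0,+\infty].
\]
We say that $(K,\gamma)$ has the \emph{$SSP$ relative to $\Z$} if $\sum_ns_\eps(E_n,E_{n+1})=+\infty$ for all $\eps>0$ and all sequences $(E_n)$ of nonempty subsets of $K$.
\end{definition}

For a bounded set $K\subset X$ and $\Z=X^*$, the Hahn-Banach theorem shows that this is Definition \ref{dssp}. The $SSP$ clearly passes to nonempty subsets and to smaller pseudometrics.

\begin{definition}
Let $k\ge1$ be an integer. A set $A\subset\Z$ is \emph{$k$-porous at $z$} if, for every $r\in(0,1/k]$, the set $B(z,r)\setminus A$ contains an open ball of radius $r/k$. It is \emph{porous at $z$} if this holds for some $k$, and \emph{porous} if a single $k$ works for all $z\in\Z$. A countable union of porous sets is called \emph{$\sigma$-porous}.
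\end{definition}

This is the notion of $\sigma$-porosity used in \cite{DR,Ba3}. By Baire's theorem, a $\sigma$-porous set has dense complement. Our counterexample also works for a weaker notion. A set $P$ is \emph{upper porous} if $\limsup_{h\to0}\dist(z+h,P)/\|h\|>0$ for every $z\in P$. Porous sets are upper porous, and upper porosity is unchanged by equivalent renorming. See \cite{Za2} for both notions.

\section{Main result}\label{S3}

Let $C\subset X$ be a nonempty bounded symmetric set, and let $\gamma$ be a complete pseudometric on $C$ with $\gamma(-x,-y)=\gamma(x,y)$. As in \cite{Ba3}, we use the pseudometric
\[
\gamma^s(x,y):=\min(\gamma(x,y),\gamma(x,-y)).
\]
It is complete, because a sequence with $\gamma^s(x_n,x_{n+1})<2^{-n}$ becomes $\gamma$-Cauchy after changes of sign. For $x\in C$ and $\eps>0$, set
\[
\omega(x,\eps):=\dist\big(x,\co\{y\in C:\gamma^s(x,y)\ge\eps\}\big).
\]

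\begin{definition}
Let $W$ be a Banach space.

$(i)$ A bounded mapping $R:C\to W$ \emph{peaks} at $\bar x\in C$ if $\|R(\cdot)\|$ is $\gamma^s$-strongly maximized at $\bar x$.

$(ii)$ An \emph{admissible space} is a Banach space $\Z$ together with a bounded linear map $\Z\to\ell_\infty(C,W)$ such that, for all $x^*\in X^*$ and $w\in W$, the restriction of $x^*\otimes w$ to $C$ is the image of an element of norm at most $\|x^*\|\|w\|$. We use the same symbol for an element of $\Z$ and its image.
\end{definition}

If a $\gamma$-continuous mapping $R$ peaks at $\bar x$, then $\|R\|_\infty$ is attained at $\bar x$ or at $-\bar x$, since a maximizing sequence has a subsequence which $\gamma$-converges to one of them. For continuous mappings, peaking is therefore what \cite{Ba3} calls attaining the sup-norm $\gamma^s$-strongly. The spaces $\Z$ of \cite[Theorem 3.3]{Ba3} are admissible, and so are the closed subspaces of $\mathcal L(X,W)$ containing the rank-one operators.

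\begin{theorem}\label{main}
Let $C$ and $\gamma$ be as above.

$(1)$ The following assertions are equivalent.
\begin{itemize}
\item[$(i)$] $(C,\gamma^s)$ has the $SSP$.
\item[$(ii)$] For every Banach space $W$, every admissible space $\Z$ and every bounded mapping $S:C\to W$, the set
\[
\mathcal G(S):=\{T\in\Z:S+T\text{ peaks at some point of }C\}
\]
has $\sigma$-porous complement in $\Z$.
\item[$(iii)$] For every norm-Lipschitz function $S:C\to\R$, there is at least one $x^*\in B_{X^*}$ such that $S+x^*$ peaks at some point of $C$.
\end{itemize}

$(2)$ Suppose that these assertions hold, and let $W,\Z,S$ be as in $(ii)$. If $x\in C$ and $\eps,r>0$ satisfy
\[
\|S(x)\|>\|S\|_\infty-r\,\omega(x,\eps),
\]
then there is $T\in\Z$ with $\|T\|_\Z<r$ such that $S+T$ peaks at a point $\bar x$ with $\gamma^s(x,\bar x)\le\eps$. The last inequality is strict if $S+T$ is $\gamma$-continuous.

$(3)$ The constant in $(2)$ is optimal. If $\omega(x,\eps)<\infty$ and $r>0$, there is a norm-Lipschitz $S:C\to\R$ with $|S(x)|=\|S\|_\infty-r\,\omega(x,\eps)$ such that no function $S+x^*$ with $\|x^*\|\le r$ peaks at a point $\bar x$ with $\gamma^s(x,\bar x)<\eps$.
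\end{theorem}

The proof comes after two lemmas and a scalar variational principle. The first lemma is a form of the standard localization argument for $\sigma$-porous sets (see \cite{Za1,Za2}). We prove it for the definition used here.

\begin{lemma}\label{local}
Let $N$ be a subset of a Banach space $\Z$. If every nonempty $A\subset N$ is porous at some point of $A$, then $N$ is $\sigma$-porous.
\end{lemma}

\begin{proof}
First, a set $P$ which is $k$-porous at each of its own points is $2k$-porous everywhere. Indeed, either $B(z,r/2)$ misses $P$, or it contains some $p\in P$, and then $B(p,r/2)\subset B(z,r)$.

Let $(U_\alpha)$ be a well ordering of the open sets $U$ for which $N\cap U$ is $\sigma$-porous, and let $G$ be their union. We show that $N\cap G$ is $\sigma$-porous. The sets
\[
V_{\alpha,m}:=\{z:B(z,1/m)\subset U_\alpha\}\setminus\bigcup_{\beta<\alpha}U_\beta\qquad(m\ge1)
\]
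cover $G$, and for fixed $m$ they are at mutual distances at least $1/m$. Since $k$-porosity weakens as $k$ grows, we can write $N\cap V_{\alpha,m}=\bigcup_{k\ge m}P_{\alpha,m,k}$, where $P_{\alpha,m,k}$ is $k$-porous everywhere and possibly empty. For fixed $k\ge m$, the set $\bigcup_\alpha P_{\alpha,m,k}$ is $k$-porous at each of its points, hence porous. These countably many sets cover $N\cap G$.

Suppose that $N_0:=N\setminus G$ is nonempty. Let $P$ be the set of points of $N_0$ at which $N_0$ is porous. It is $\sigma$-porous by the first paragraph. Put $A:=N_0\setminus P$. If an open set $U$ misses $A$, then $N\cap U\subset(N\cap G)\cup P$, so $U\subset G$. Thus $A$ is dense in $N_0$, and in particular nonempty. By hypothesis $A$ is porous at some $z\in A$. An open ball missing $A$ also misses $N_0$, so $z\in P$, a contradiction.
\end{proof}

\begin{proposition}\label{principle}
Let a Banach space $\Z$ act on a pseudometric space $(K,\gamma)$. The following assertions are equivalent.
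\begin{itemize}
\item[$(a)$] $(K,\gamma)$ has the $SSP$ relative to $\Z$.
\item[$(b)$] For every $f:K\to\R\cup\{-\infty\}$ with finite supremum, $f+z$ is well posed for all $z$ outside a $\sigma$-porous subset of $\Z$.
\item[$(c)$] For every $f:K\to\R$ satisfying $|f(p)-f(q)|\le\|p-q\|_*$ for all $p,q$, there is $z\in B_\Z$ such that $f+z$ is well posed.
\end{itemize}
\end{proposition}

\begin{proof}
$(a)\Rightarrow(b)$. Fix $M\ge1$ with $|z(p)|\le M\|z\|$ for all $z$ and $p$, and put $\Phi(z):=\sup_K(f+z)$. Let $N_\eps$ be the set of those $z$ for which every slice of $f+z$ has diameter greater than $2\eps$. The exceptional set is $\bigcup_jN_{1/j}$, so it suffices to show that each $N_\eps$ is $\sigma$-porous.

If $N_\eps$ is not, Lemma \ref{local} gives a nonempty set $A\subset N_\eps$ which is porous at none of its points. Call $F\subset K$ \emph{determining} if $\sup_F(f+z')=\Phi(z')$ for every $z'\in A$.

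\smallskip
\noindent\emph{Claim.} For all $z\in A$ and $\eta\in(0,1]$ there is $\delta(z,\eta)>0$ such that
\[
u(p)\le\sup\nolimits_Fu+\eta
\]
for every $p\in\Sigma(f+z,\delta(z,\eta))$, every determining set $F$ and every $u\in B_\Z$.

\smallskip
Suppose that this fails for some $z$ and $\eta$, and let $t>0$. There are $p\in\Sigma(f+z,t\eta/3)$, a determining set $F$ and $u\in B_\Z$ with $\sup_Fu<u(p)-\eta$. Let $z'=z+tu+h$, where $\|h\|<t\eta/(3M)$. Then
\begin{align*}
\sup\nolimits_F(f+z')&\le\Phi(z)+t(u(p)-\eta)+\frac{t\eta}3\\
&=\Big(\Phi(z)-\frac{t\eta}3\Big)+tu(p)-\frac{t\eta}3<f(p)+z'(p)\le\Phi(z').
\end{align*}
Since $F$ is determining, $z'\notin A$. Hence
\[
B\Big(z+tu,\frac{t\eta}{3M}\Big)\subset B(z,2t)\setminus A.
\]
As $t>0$ is arbitrary, $A$ is porous at $z$. This contradiction proves the claim.

Now define the nonempty sets
\[
E_n:=\bigcup_{z\in A}\Sigma\big(f+z,\delta(z,2^{-n})\big).
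\]
Fix $p\in E_n$ and let $F:=\{q\in E_{n+1}:\gamma(p,q)\ge\eps\}$. If $z'\in A$ and $0<\delta\le\delta(z',2^{-n-1})$, the slice $\Sigma(f+z',\delta)$ lies in $E_{n+1}$ and has diameter greater than $2\eps$. It therefore meets $F$. So $F$ is determining, and the claim gives $u(p)-\sup_Fu\le2^{-n}$ for all $u\in B_\Z$. Thus $s_\eps(E_n,E_{n+1})\le2^{-n}$ for every $n$, contrary to $(a)$.

$(b)\Rightarrow(c)$. Such an $f$ is bounded, and $\sigma$-porous sets have dense complement.

$(c)\Rightarrow(a)$. Suppose that $s_\eps(E_n,E_{n+1})<\eta_n$ with $\sum_n\eta_n<\infty$. Put $a_n:=\sum_{k\ge n}\eta_k$ and
\[
f(p):=\sup\{-a_n-\|p-e\|_*:n\ge1,\ e\in E_n\}.
\]
This function satisfies the hypothesis of $(c)$. Let $z\in B_\Z$. Since $z(p)-\|p-e\|_*\le z(e)$, and $f\ge-a_n$ on $E_n$, we have
\[
\sup\nolimits_K(f+z)=\sup\{z(e)-a_n:n\ge1,\ e\in E_n\}=:m.
\]
Given $\delta>0$, choose $n$ and $e\in E_n$ with $z(e)-a_n>m-\delta$. There is $e'\in E_{n+1}$ with $\gamma(e,e')\ge\eps$ and $z(e')>z(e)-\eta_n$. Then $z(e')-a_{n+1}>m-\delta$, so both $e$ and $e'$ lie in $\Sigma(f+z,\delta)$. Hence $f+z$ is not well posed, and $(c)$ fails.
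\end{proof}

The next lemma plays the role of \cite[Lemma 3.5]{Ba3}, from which we take the use of rank-one perturbations on $C\times S_{W^*}$.

\begin{lemma}\label{transfer}
Suppose that $(C,\gamma^s)$ has the $SSP$. Let $\Z$ act on a nonempty set $K$ and let $\pi:K\to C$. Assume that for all $p\in K$, $x^*\in B_{X^*}$ and $\eta>0$ there is $u\in B_\Z$ with
\[
u(p)>x^*(\pi p)-\eta\qquad\text{and}\qquad|u(q)|\le|x^*(\pi q)|\quad(q\in K).
\]
Then $K$, with the pseudometric $\gamma^s(\pi p,\pi q)$, has the $SSP$ relative to $\Z$.
\end{lemma}

\begin{proof}
For $E\subset K$, put $E':=\pi(E)\cup-\pi(E)$. It suffices to prove $s_\eps(E',F')\le s_\eps(E,F)$, and we may assume that the right side is finite. Let $p\in E$, $x^*\in B_{X^*}$ and $\eta>0$, and take $u$ as in the statement. The set $G:=\{y\in F':\gamma^s(\pi p,y)\ge\eps\}$ is symmetric. So every $q\in F$ with $\gamma^s(\pi p,\pi q)\ge\eps$ satisfies $u(q)\le|x^*(\pi q)|\le\sup_Gx^*$. It follows that
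\[
x^*(\pi p)-\sup\nolimits_Gx^*\le s_\eps(E,F)+\eta.
\]
The point $-\pi p$ gives the same set $G$, and is handled by replacing $x^*$ with $-x^*$. Take suprema and let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(1)$ Assume $(i)$. Let $\Z$ act on $K:=C\times S_{W^*}$ by $T(x,w^*):=w^*(T(x))$, and let $\pi(x,w^*):=x$. The hypothesis of Lemma \ref{transfer} holds at $p=(x,w^*)$ with $u=x^*\otimes w$, where $w\in S_W$ and $w^*(w)$ is close enough to $1$. Put $f(x,w^*):=w^*(S(x))$. By Proposition \ref{principle}, $f+T$ is well posed for all $T$ outside a $\sigma$-porous set. The map $\pi$ sends $\Sigma(f+T,\delta)$ onto $\Sigma(\|(S+T)(\cdot)\|,\delta)$, and $\gamma^s$ is complete. So every such $T$ belongs to $\mathcal G(S)$, which proves $(ii)$.

Taking $W=\R$ and $\Z=X^*$ shows that $(ii)$ implies $(iii)$.

Assume $(iii)$ and let $f:C\to\R$ be $1$-Lipschitz for the norm. Choose a constant $c$ such that $f+c+x^*\ge0$ on $C$ for all $x^*\in B_{X^*}$. Applying $(iii)$ to $S=f+c$ gives assertion $(c)$ of Proposition \ref{principle}, and hence $(i)$.

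$(2)$ Let $F:=\{y\in C:\gamma^s(x,y)\ge\eps\}$. If $F$ is empty, any $T\in\mathcal G(S)$ of norm less than $r$ will do. Otherwise, since $F$ is symmetric, the Hahn-Banach theorem gives $x^*\in B_{X^*}$ with $x^*(x)\ge\sup_F|x^*|+\omega(x,\eps)$. Choose $r'\in(0,r)$ with $\|S(x)\|>\|S\|_\infty-r'\omega(x,\eps)$, and $w\in S_W$ with $S(x)=\|S(x)\|w$. The element $T_0:=r'x^*\otimes w$ satisfies $\|T_0\|_\Z<r$ and
\begin{align*}
\|(S+T_0)(x)\|=\|S(x)\|+r'x^*(x)&>\|S\|_\infty+r'\sup\nolimits_F|x^*|\\
&\ge\sup_{y\in F}\|(S+T_0)(y)\|.
\end{align*}
Both strict inequalities persist near $T_0$. By $(ii)$ we can therefore find $T\in\mathcal G(S)$ with $\|T\|_\Z<r$ and $\sup_{y\in F}\|(S+T)(y)\|<\|S+T\|_\infty$. Let $S+T$ peak at $\bar x$. Maximizing sequences eventually stay outside $F$, so $\gamma^s(x,\bar x)\le\eps$. If $S+T$ is continuous, one of $\pm\bar x$ is a maximum point, and so $\bar x\notin F$.

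$(3)$ With the same set $F$, now nonempty, put $S(y):=c-r\dist(y,\co F)$. Here $c$ is so large that $S+x^*\ge0$ on $C$ whenever $\|x^*\|\le r$. Then $\|S\|_\infty=c$ and $S(x)=c-r\omega(x,\eps)$. For $\|x^*\|\le r$ we have $S+x^*\le c+\sup_Fx^*$ on $C$, while $S=c$ on $F$. Thus $S+x^*$ has a maximizing sequence in $F$, and it can peak only at points $\bar x$ with $\gamma^s(x,\bar x)\ge\eps$.
\end{proof}

\begin{remark}
Under the hypotheses of \cite[Theorem 3.3]{Ba3}, the $SSP$ holds and $\omega(x,\eps)\ge\omega_C(\eps)$. For $\eps\le2$, take $r=\eps/2$ in $(2)$ and normalize. This gives the second part of that theorem with $\frac\eps2\omega_C(\eps)$ in place of $\frac\eps8\omega_C(\frac\eps4)$. By $(3)$, the quantity $r\omega(x,\eps)$ can be replaced, for all $r$ and $\eps$, by a positive number independent of $x$ and $S$ only if $(C,\gamma^s)$ has the $USP$. So the $USP$ characterizes the uniform Bishop-Phelps-Bollob\'as statement, and the $SSP$ characterizes $\sigma$-porosity.
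\end{remark}

\paragraph{\bf A $\sigma$-porous Bourgain-Stegall theorem.}
A closed bounded convex set is an \emph{$RNP$ set} if each of its nonempty subsets $D$ has slices $\{u\in D:x^*(u)>\sup_Dx^*-\alpha\}$, with $x^*\in S_{X^*}$ and $\alpha>0$, of arbitrarily small diameter. The space $X$ has the $RNP$ when $B_X$ is such a set. The next proof is a variant of the classical averaging of an approximate bush \cite{KR}.

\begin{proposition}\label{rnp}
Every nonempty subset $C$ of an $RNP$ set has the $SSP$ for the norm.
\end{proposition}

\begin{proof}
Suppose that $s_\eps(E_n,E_{n+1})<\eta_n$ with $\sum_n\eta_n<\infty$, and put $a_n:=\sum_{k\ge n}\eta_k$. Every point of $E_n$, hence every point of $\co(E_n)$, is at distance less than $\eta_n$ from $\co(E_{n+1})$. Let $D\subset\cco(C)$ be the set of limits of convergent sequences $(u_k)$ with $u_k\in\co(E_k)$ for all large $k$. By completeness, each point of $E_n$ is within $a_n$ of a point of $D$.

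Take a slice $D_0=\{u\in D:x^*(u)>m-\alpha\}$ of diameter less than $\eps/2$, where $\|x^*\|=1$ and $m=\sup_Dx^*$. By the definition of $D$, for all large $n$ some $x\in E_n$ satisfies $x^*(x)>m-\alpha/2$. Fix such $n$ and $x$ with $a_n<\min(\alpha/2,\eps/4)$. There is $y\in E_{n+1}$ with $\|x-y\|\ge\eps$ and $x^*(y)>x^*(x)-\eta_n$. Choose $x',y'\in D$ with $\|x-x'\|\le a_n$ and $\|y-y'\|\le a_{n+1}$. Both lie in $D_0$, so $\|x-y\|<\eps/2+2a_n<\eps$, a contradiction.
\end{proof}

Combining this with Proposition \ref{principle} and Theorem \ref{main} gives the following.

\begin{corollary}\label{stegall}
Let $C$ be a nonempty closed subset of an $RNP$ set in $X$.

$(i)$ Let $f:C\to\R\cup\{-\infty\}$ be upper semicontinuous with finite supremum. The functionals $x^*$ for which $f+x^*$ does not attain a strong maximum on $C$ form a $\sigma$-porous subset of $X^*$.

$(ii)$ Suppose that $C$ is symmetric. Let $S:C\to Y$ be bounded and continuous, and let $\Z$ be a closed subspace of $\mathcal L(X,Y)$ containing the rank-one operators. For all $T$ outside a $\sigma$-porous subset of $\Z$, the mapping $S+T$ peaks and attains its sup-norm on $C$.
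\end{corollary}

\section{Banach spaces with property $n.s.s.$}\label{S4}

From now on $\gamma$ is the norm metric, so that $\gamma^s=d^s$. Part $(ii)$ below is the analogue of \cite[Proposition 4.3]{Ba3}, but it needs no common modulus.

\begin{proposition}\label{class}
$(i)$ Spaces with the $RNP$ or with property $n.u.s.$ have property $n.s.s.$

$(ii)$ Every $\ell_1$-sum of spaces with property $n.s.s.$ has property $n.s.s.$
\end{proposition}

\begin{proof}
$(i)$ In the first case apply Proposition \ref{rnp} to $C=S_X$. In the second, the closure of a set with the $USP$ has the $USP$, with modulus $\omega_C(\eps/2)$, and hence the $SSP$. In both cases the $SSP$ passes from the norm to $d^s$.

$(ii)$ Let $X=(\bigoplus_\lambda X_\lambda)_{\ell_1}$, and let $C_\lambda\subset S_{X_\lambda}$ witness property $n.s.s.$ The set $C:=\bigcup_\lambda C_\lambda$ is closed and symmetric, and $B_X=\cco(C)$. We check assertion $(c)$ of Proposition \ref{principle}.

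Let $f:C\to\R$ be bounded. Choose $\lambda$ and $x\in C_\lambda$ with $f(x)>\sup_Cf-\frac14$, and $x^*\in S_{X_\lambda^*}$ with $x^*(x)=1$. By assertion $(b)$ for $C_\lambda$, there is $z\in X_\lambda^*$ with $\|z-\frac12x^*\|<\frac14$ such that $f+z$ is well posed on $C_\lambda$. Extend $z$ by zero on the other summands. Then $\|z\|\le1$ and $f(x)+z(x)>\sup_Cf$, while $f+z=f$ outside $C_\lambda$. So all sufficiently thin slices of $f+z$ lie in $C_\lambda$, and $f+z$ is well posed on $C$.
\end{proof}

\begin{example}\label{ex}
Let $X_0$ be a renorming of $c_0$ with property $\alpha$ \cite{Sc}. It has property $n.u.s.$ \cite[Remark 4.6]{Ba3}. Hence $X=(\bigoplus_n\ell_\infty^n)_{\ell_1}\oplus_1X_0$ has property $n.s.s.$, although it fails the $RNP$.

It also fails $n.u.s.$ Indeed, the vertices of the cubes $B_{\ell_\infty^n}$ are strongly exposed in $B_X$, so they lie in $\overline C$ whenever $B_X=\cco(C)$. A vertex is at distance $2$ from each of its $n$ neighbours and at distance $2/n$ from their average. So $\overline C$, and hence $C$, fails the $USP$. For the same reason, the reflexive space $(\bigoplus_n\ell_\infty^n)_{\ell_2}$ fails $n.u.s.$
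\end{example}

An operator is \emph{absolutely strongly exposing} if it peaks on $B_X$. These operators form the subset $ASE(X,Y)$ of $NA(X,Y)$.

The space $X$ has \emph{property quasi-$\alpha$} \cite{CS} if there are $x_\lambda\in S_X$, $x_\lambda^*\in S_{X^*}$ and numbers $\rho(\lambda)<1$ with the following two properties. First, $x_\lambda^*(x_\lambda)=1$ and $|x_\lambda^*(x_\mu)|\le\rho(\lambda)$ for $\mu\ne\lambda$. Second, each extreme point of $B_{X^{**}}$ lies in the weak$^*$ closure of one of the sets
\begin{equation}\label{qa}
\{\pm x_\lambda:\rho(\lambda)\le1-1/k\},\qquad k\ge1.
\end{equation}
The argument below is unchanged if the bound on $|x_\lambda^*(x_\mu)|$ is $\rho(\mu)$, as in \cite{Ba3}.

\begin{theorem}\label{sigmaA}
Let $C_k\subset B_X$, $k\ge1$, be closed symmetric sets with the $SSP$ for $d^s$. Suppose that each extreme point of $B_{X^{**}}$ lies in the weak$^*$ closed convex hull of some $C_k$. Then $X$ has property $(\sigma A)$.

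In particular, each of the properties $n.s.s.$ and quasi-$\alpha$ implies $(\sigma A)$. Under property $n.s.s.$, the conclusion holds with $ASE(X,Y)$ in place of $NA(X,Y)$.
\end{theorem}

We need two lemmas. The first is known; see \cite[Lemma 2.1]{CJ}.

\begin{lemma}\label{ase}
Let $C$ be symmetric with $B_X=\cco(C)$. If a nonzero $T\in\mathcal L(X,Y)$ peaks on $C$ at $\bar x$, then $T\in ASE(X,Y)$.
\end{lemma}

\begin{proof}
Assume $\|T\|=1$ and let $0<\eps<1/2$. Choose $\delta\in(0,\eps)$ such that $d^s(c,\bar x)<\eps$ whenever $c\in C$ and $\|Tc\|>1-\delta$. Let $x=\sum t_ic_i\in\co(C)$ and $y^*\in S_{Y^*}$ satisfy $y^*(Tx)>1-\delta^2$. The points $c_i$ with $y^*(Tc_i)\le1-\delta$ have total weight less than $\delta$. The others are within $\eps$ of $\theta\bar x$, where $\theta$ is the sign of $y^*(T\bar x)$. Hence $\|x-\theta\bar x\|\le3\eps$. We conclude by the density of $\co(C)$ in $B_X$.
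\end{proof}

The second lemma is a porous version of Lindenstrauss' theorem on second adjoints, and uses his perturbation \cite{Li}. A related result for first adjoints is \cite[Corollary 4]{Ba2}.

\begin{lemma}\label{bidual}
Let $X,Y$ be Banach spaces and let $\Z$ be a closed subspace of $\mathcal L(X,Y)$ containing the rank-one operators. For all $T$ outside a $\sigma$-porous subset of $\Z$, the operator $T^{**}$ attains its norm at an extreme point of $B_{X^{**}}$.
\end{lemma}

\begin{proof}
Let $G_\eps$ be the set of $T\in\Z$ for which there are $y^*\in S_{Y^*}$ and $\delta>0$ such that
\[
x\in B_X,\ \|Tx\|>\|T\|-\delta\quad\Longrightarrow\quad|y^*(Tx)|\ge\|T\|-\eps.
\]
Fix $T\in\Z$ and $t>0$ with $t(\|T\|+\eps)\le\eps/4$. Choose $x_0\in B_X$ with $\|Tx_0\|>\|T\|-t\eps/10$. Take $w\in S_Y$ and $y^*\in S_{Y^*}$ with $Tx_0=\|Tx_0\|w$ and $y^*(w)=1$. Let
\[
T':=T+t\,(T^*y^*)\otimes w+H,\qquad H\in\Z,\quad\|H\|<t\eps/10.
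\]
Then $\|T'-T\|<t(\|T\|+\eps)\le\eps/4$, and evaluation at $x_0$ gives $\|T'\|>(1+t)\|T\|-3t\eps/10$. If $x\in B_X$ and $|y^*(Tx)|\le\|T\|-\eps/2$, then $\|T'x\|\le(1+t)\|T\|-4t\eps/10$. Consequently, $\|T'x\|>\|T'\|-t\eps/10$ implies $|y^*(Tx)|>\|T\|-\eps/2$, and hence $|y^*(T'x)|\ge\|T'\|-\eps$. So $T'\in G_\eps$. This shows that $\Z\setminus G_\eps$ is porous at every point. By Lemma \ref{local} it is $\sigma$-porous.

Now let $T\in\bigcap_jG_{1/j}$, with associated functionals $y_j^*$. The weak$^*$ compact set
\[
L:=\{\xi\in B_{X^{**}}:|\xi(T^*y_j^*)|\ge\|T\|-1/j\text{ for all }j\}
\]
contains the weak$^*$ cluster points of every net $(x_i)\subset B_X$ with $\|Tx_i\|\to\|T\|$. Thus $L$ is nonempty. By Goldstine's theorem and weak$^*$ lower semicontinuity of the norm, $L$ contains every point of $B_{X^{**}}$ at which $T^{**}$ attains its norm. Conversely, $T^{**}$ attains its norm at each point of $L$. It follows that $L$ is an extremal subset of $B_{X^{**}}$. An extreme point of the weak$^*$ closed convex hull of $L$ belongs to $L$ by Milman's theorem, and is therefore extreme in $B_{X^{**}}$.
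\end{proof}

\begin{proof}[Proof of Theorem \ref{sigmaA}]
By Theorem \ref{main} and Lemma \ref{bidual}, every $T$ outside a $\sigma$-porous subset of $\Z$ has two properties: it peaks on each $C_k$, and $\|T^{**}\xi\|=\|T\|$ for some extreme point $\xi$ of $B_{X^{**}}$. Choose $k$ such that $\xi$ lies in the weak$^*$ closed convex hull of $C_k$. Then $\sup_{x\in C_k}\|Tx\|=\|T\|$, and this supremum is attained.

Under property $n.s.s.$, take all the $C_k$ equal to $C$, and use Goldstine's theorem and Lemma \ref{ase}. Under property quasi-$\alpha$, take the nonempty sets among \eqref{qa}. The functionals $\pm x_\lambda^*$ show that the $k$-th set is uniformly discrete, hence closed, and has the $USP$ with modulus $1/k$.
\end{proof}

A space which has property $(A)$ in every equivalent norm has the $RNP$ \cite{Bo,Hu}. Hence we obtain:

\begin{corollary}
A Banach space has the $RNP$ if and only if it has property $(\sigma A)$ in every equivalent norm.
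\end{corollary}

\paragraph{\bf Property $(A)$ does not imply property $(\sigma A)$.}
Let $(e_i)$ be the usual basis of $c_0$. For $n\ge2$, consider the compact symmetric set
\[
D_n:=\Big\{(1-t^2)\sum_{i<n}\theta_ie_i+(1+t)\theta_ne_n:\ \theta_1,\dots,\theta_n=\pm1,\ 0\le t\le1\Big\}.
\]
Put $D:=\bigcup_nD_n$. The parameter of a point $x\in D$ is $t(x)=\|x\|_\infty-1$. Since $B_{c_0}\subset\cco(D)\subset2B_{c_0}$, the set $\cco(D)$ is the unit ball of an equivalent norm on $c_0$.

\begin{theorem}\label{counter}
Let $X$ be $c_0$ with the unit ball $\cco(D)$.

$(i)$ For every Banach space $Y$, the set $NA(X,Y)$ contains a dense open subset of $\mathcal L(X,Y)$, and $ASE(X,Y)$ is residual.

$(ii)$ The set $X^*\setminus NA(X,\R)$ cannot be covered by countably many upper porous sets. In particular, $X$ fails property $(\sigma A)$.
\end{theorem}

For $z\in\ell_1$, write $\tau_n(z):=\sum_{i>n}|z_i|$. For $1<p\le2$ and $N\ge2$, define the closed set
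\[
F(p,N):=\{z\in\ell_1:|z_n|^p\le\tau_n(z)\text{ for all }n\ge N\}.
\]
The last step of the next proof follows the scheme of Foran's lemma (see \cite{Za2}).

\begin{lemma}\label{foran}
If an open set $U_0\subset\ell_1$ meets $F(2,2)$, then $F(2,2)\cap U_0$ cannot be covered by countably many upper porous sets.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $y\in\ell_1$ and $0<\beta<1$. Choose $m\ge N$ with $\tau_m(y)\le\beta$, and put
\[
\tilde y:=(y_1,\dots,y_m,\beta,\beta/2,\beta/4,\dots).
\]
Then $\|\tilde y-y\|_1\le3\beta$. Moreover $\tau_n(\tilde y)\ge\tau_n(y)+\beta$ for $n\le m$, and $\tau_n(\tilde y)=|\tilde y_n|\le\beta$ for $n>m$. In particular,
\begin{equation}\label{tail}
|y_n|^p\le\tau_n(y)+\beta\ \text{ for all }n\ge N\quad\Longrightarrow\quad\dist(y,F(p,N))\le3\beta.
\end{equation}

\emph{Step 2.} Let $U$ be an open set meeting $F(p,N)$, and let $1<q<p$. We find $N'$ and an open set $V\subset U$ meeting $F(q,N')$ such that every $y\in F(q,N')\cap V$ satisfies
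\begin{equation}\label{thick}
y\in F(p,N)\quad\text{and}\quad\dist(y+h,F(p,N))=o(\|h\|_1)\ \text{ as }h\to0.
\end{equation}

Apply the construction of Step 1 to some $z\in F(p,N)\cap U$, with $\beta$ so small that $\tilde z\in U$. Put $N':=m+1$ and
\[
V:=\Big\{y\in U:\ |y_n|^p<\tau_n(y)\text{ for }N\le n\le m,\ \ \sup_{n>m}|y_n|<1\Big\}.
\]
This set is open and $\tilde z\in F(q,N')\cap V$.

Let $y\in F(q,N')\cap V$. Since $\tau_m(y)>0$, some coordinate of $y$ after the $m$-th is nonzero. The inequalities defining $F(q,N')$ exclude a last nonzero coordinate, so $\tau_n(y)>0$ for all $n$. As $|y_n|^p<|y_n|^q$ when $0<|y_n|<1$, we get
\begin{equation}\label{strict}
|y_n|^p<\tau_n(y)\qquad\text{for all }n\ge N.
\end{equation}
Fix $c\in(0,1)$ and choose $n_0>m$ with $2|y_n|^{p-q}\le c$ for $n>n_0$. For these $n$,
\begin{align*}
|y_n+h_n|^p\le2|y_n|^p+2\|h\|_1^p&\le c\,\tau_n(y)+2\|h\|_1^p\\
&\le\tau_n(y+h)+c\|h\|_1+2\|h\|_1^p.
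\end{align*}
For $N\le n\le n_0$ and small $h$, \eqref{strict} gives $|y_n+h_n|^p\le\tau_n(y+h)$. Hence, for small $h\neq0$, \eqref{tail} applies to $y+h$ with $\beta=2c\|h\|_1$. It gives $\dist(y+h,F(p,N))\le6c\|h\|_1$, which proves \eqref{thick}.

\emph{Step 3.} Let $P_1,P_2,\dots$ be upper porous, and put $F_0:=F(2,2)$. We construct sets $F_j=F(p_j,N_j)$ and open balls $U_j$, centred in $F_j$ and of radius at most $1/j$, such that
\[
F_j\cap\overline{U_j}\subset(F_{j-1}\cap U_{j-1})\setminus P_j.
\]
If some point of $F_{j-1}\cap U_{j-1}$ lies outside $\overline{P_j}$, keep $F_j=F_{j-1}$ and take a small ball around that point.

Otherwise $F_{j-1}\cap U_{j-1}\subset\overline{P_j}$. Apply Step 2 to $F_{j-1}$ and $U_{j-1}$, put $F_j:=F(q,N')$, and choose $U_j$ with $\overline{U_j}\subset V$. Let $y\in F_j\cap\overline{U_j}$. Since $U_{j-1}$ is a neighbourhood of $y$, \eqref{thick} gives $\dist(y+h,P_j)=o(\|h\|_1)$. Thus $y\notin P_j$, as required.

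By completeness, the sets $F_j\cap\overline{U_j}$ have a common point. It lies in $F_0\cap U_0$ and in no $P_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
$(i)$ Put $m_n(T):=\max_{x\in D_n}\|Tx\|$. These functions are $1$-Lipschitz and $\|T\|=\sup_nm_n(T)$. Hence the cone
\[
O:=\{T\in\mathcal L(X,Y):m_n(T)>\sup\nolimits_{k\ne n}m_k(T)\text{ for some }n\}
\]
is open and contained in $NA(X,Y)$. To see that it is dense, let $\|T\|=1$ and $0<r<1$.

We claim that $\|Tx\|+r\,t(x)>1$ for some $x\in D$. Suppose not. Then every maximizing sequence $(x_k)\subset D$ satisfies $\|x_k\|_\infty\to1$, so $\sup_{x\in B_{c_0}}\|Tx\|=1$. For fixed $t\in[0,1]$, the closed convex hull of $\{x\in D:t(x)=t\}$ contains $(1-t^2)B_{c_0}$. Therefore $1-t^2\le1-rt$, which is false for $t=r/2$.

Take $x\in D_n$ as in the claim, and let $\theta_n$ be the sign of its $n$-th coordinate. Choose $w\in S_Y$ with $Tx=\|Tx\|w$, and put $T':=T+r\theta_ne_n^*\otimes w$. Then $\|T'-T\|\le2r$ and
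\[
m_n(T')\ge\|Tx\|+r(1+t(x))>1+r.
\]
For $k\ne n$ we have $|e_n^*|\le1$ on $D_k$, so $m_k(T')\le1+r$. Thus $T'\in O$.

By Corollary \ref{stegall}, the operators of $O$ which peak on every $D_n$ form a residual set. They peak on $D$, so they lie in $ASE(X,Y)$ by Lemma \ref{ase}.

$(ii)$ The open set $U_0:=\{z\in\ell_1:|z_1|>1,\ z_2\ne0\}$ contains the point $(2,\frac12,\frac14,\frac18,\dots)$ of $F(2,2)$. By Lemma \ref{foran}, it suffices to show that no $z\in F(2,2)\cap U_0$ attains its norm on $X$.

Such a $z$ has infinite support, since $z_2\ne0$ and $z_n^2\le\tau_n(z)$ for $n\ge2$. For $x\in D_n$ and $t=t(x)$,
\begin{align*}
z(x)&\le\|z\|_1-\tau_n(z)+t|z_n|-t^2\sum_{i<n}|z_i|\\
&\le\|z\|_1-(z_n^2-t|z_n|+t^2)\le\|z\|_1-\tfrac34t^2.
\end{align*}
As $B_{c_0}\subset B_X$, it follows that $\|z\|_{X^*}=\|z\|_1$. Since $t\le s+t^2/(4s)$ for all $s>0$, we also obtain
\[
\|x\|_\infty\le1+s+\frac{\|z\|_1-z(x)}{3s}\qquad(x\in D,\ s>0).
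\]
By convexity and continuity, this inequality holds on $B_X$. If $x\in B_X$ and $z(x)=\|z\|_1$, letting $s\to0$ gives $x\in B_{c_0}$. Then $|x_i|=1$ on the infinite support of $z$, which is impossible.
\end{proof}

\section{Mappings attaining their norm}\label{S5}

\subsection{Multilinear mappings attaining their norm}
Norm attaining multilinear forms are dense on spaces with the $RNP$ \cite{AFW}. A $\sigma$-porosity result is stated in \cite[Corollary 5.2]{Ba3} for spaces whose balls are generated by uniformly strongly exposed points. Both classes have property $n.s.s.$

\begin{corollary}
Let $X_1,\dots,X_n$ have property $n.s.s.$ and let $W$ be a Banach space. Let $\Z$ be a closed space of bounded $n$-linear mappings from $\prod_iX_i$ to $W$ which contains all the mappings
\begin{equation}\label{elem}
(x_1,\dots,x_n)\mapsto x_1^*(x_1)\cdots x_n^*(x_n)\,w\qquad(x_i^*\in X_i^*,\ w\in W).
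\end{equation}
Then the elements of $\Z$ which do not attain their norm form a $\sigma$-porous subset of $\Z$. In particular, $X_1\widehat\otimes_\pi\cdots\widehat\otimes_\pi X_n$ has property $(\sigma A)$.
\end{corollary}

\begin{proof}
Let $C_i\subset S_{X_i}$ witness property $n.s.s.$ Let $\Z$ act on $K:=\prod_iC_i\times S_{W^*}$ by $T(x_1,\dots,x_n,w^*):=w^*(T(x_1,\dots,x_n))$, so that $\sup_KT=\|T\|$.

Fix $i$. The projection $\pi_i:K\to C_i$ satisfies the hypothesis of Lemma \ref{transfer}. Indeed, given $(x_1,\dots,x_n,w^*)$ and $x_i^*\in B_{X_i^*}$, use \eqref{elem} with $\|x_j^*\|=x_j^*(x_j)=1$ for $j\ne i$, and with $w\in S_W$ such that $w^*(w)$ is close to $1$.

Apply Proposition \ref{principle} with $f=0$ to each of the $n$ pseudometrics $d^s(\pi_ip,\pi_iq)$. For $T$ outside the union of the $n$ exceptional sets, a sequence in $\prod_iC_i$ which maximizes $\|T(\cdot)\|$ is $d^s$-Cauchy in each coordinate. After changes of sign it converges, and $T$ attains its norm at the limit. The last assertion follows from the isometric identification of $n$-linear mappings with operators on the projective tensor product.
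\end{proof}

\subsection{Lipschitz mappings attaining their norm}
Let $M$ be a complete pointed metric space with at least two points. The space $\mathrm{Lip}_0(M,Y)$ of Lipschitz mappings vanishing at the base point is identified with $\mathcal L(\mathcal F(M),Y)$, where $\mathcal F(M)$ is the Lipschitz-free space. A mapping belongs to $\mathrm{SNA}(M,Y)$ if its Lipschitz constant is attained at a pair of distinct points. Equivalently, the associated operator attains its norm at a molecule $(\delta_x-\delta_y)/d(x,y)$.

We use two known facts. The set of molecules is norm closed \cite{GPPR}. The space $\mathcal F(M)$ has the $RNP$ if and only if $M$ is purely $1$-unrectifiable \cite{AGPP}. For such $M$, the set $\mathrm{SNA}(M,Y)$ was known to be residual (see \cite{CJ}). The following result strengthens this fact and extends \cite[Corollary 5.4]{Ba3} for complete $M$.

\begin{corollary}
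Suppose that $\mathcal F(M)$ has property $n.s.s.$, which holds in particular when $M$ is purely $1$-unrectifiable. Let $\Z$ be a closed subspace of $\mathrm{Lip}_0(M,Y)$ containing $g(\cdot)y$ for all $g\in\mathrm{Lip}_0(M,\R)$ and $y\in Y$. Then $\Z\setminus\mathrm{SNA}(M,Y)$ is $\sigma$-porous in $\Z$.
\end{corollary}

\begin{proof}
By Theorem \ref{sigmaA}, every $T$ outside a $\sigma$-porous subset of $\Z$ is absolutely strongly exposing. Choose molecules $m_k$ with $\|Tm_k\|\to\|T\|$. After changes of sign they converge. The limit is a molecule at which $T$ attains its norm.
\end{proof}

\end{document}
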